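\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\px}{\prec_x}
\newcommand{\py}{\prec_y}
\newcommand{\slack}{\operatorname{slack}}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1:}}

\title{On the Area of Planar Straight-Line Dominance Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how large a grid is needed for a planar straight-line dominance drawing of an $st$-planar graph. Such a drawing was recently proved to always exist, and exponential area is known to be sometimes necessary. We show that the worst-case area for $n$-vertex graphs is in fact doubly exponential, namely $2^{2^{\Theta(n)}}$. More precisely, every $st$-plane graph with $n$ vertices and $m$ transitive edges has an embedding-preserving drawing on a grid of side $n\cdot 2^{O(3^{m/6})}$, and there are $st$-planar graphs that need side $n\cdot 2^{\Omega(3^{m/6})}$ in every embedding. Doubly exponential area is needed even for graphs of bounded degree and for $st$-planar $3$-trees. Hence the coordinates cannot in general be written in binary in polynomial time. Our algorithm computes them in polynomial time as short sums of powers of two.
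\end{abstract}

\section{Introduction}

A drawing of a directed acyclic graph is \emph{upward} if every edge rises from its tail to its head. The graphs with an upward planar drawing are the subgraphs of the \emph{$st$-planar graphs}, and all of them have such a drawing with straight-line edges~\cite{DT88}. A \emph{dominance drawing} also displays reachability: a vertex $u$ reaches a vertex $v$ exactly when $x(u)\le x(v)$ and $y(u)\le y(v)$.

Di Battista, Tamassia, and Tollis~\cite{DTT92} showed that every $n$-vertex $st$-planar graph has a planar dominance drawing on an $O(n)\times O(n)$ grid in which only the \emph{transitive} edges bend, once each. An edge is transitive if a second directed path joins its tail to its head. Whether the bends can be avoided was open for more than thirty years. A positive answer was given for series-parallel digraphs by Bertolazzi et al.~\cite{BCDTT94}, and for several further classes, including three classes of $st$-planar $3$-trees, by Angelini, Bekos, Di Battista, Frati, Grilli, and Ortali~\cite{ABDFGO25}. Very recently the latter authors proved that every $st$-plane graph has a planar straight-line dominance drawing~\cite{ABDFGO26}.

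The constructions in~\cite{ABDFGO25,ABDFGO26} repeatedly pick a sufficiently small quantity, and the question of what resolution is really needed is raised in~\cite{ABDFGO25}. To our knowledge, the best lower bound on the area is the exponential one inherited from upward drawings~\cite{DTT92}. Once existence is known, general results on semialgebraic sets~\cite{BPR96} give an upper bound that is doubly exponential in $n$, with unspecified constants.

We ask: What is the smallest grid on which every $st$-planar graph with $n$ vertices and $m$ transitive edges has a planar straight-line dominance drawing? We prove the following results.

\begin{itemize}
\item In Section~\ref{se:lower}, we construct $st$-planar graphs with $n$ vertices and at most $m$ transitive edges, for any $24\le m\le n/4$, that need a grid of side $n\cdot 2^{\Omega(3^{m/6})}$. The bound holds for every embedding. It also holds for real coordinates, as a bound on the ratio between the largest and the smallest distance between two vertices. It follows that $st$-planar graphs of bounded degree, as well as $st$-planar $3$-trees, may need area $2^{2^{\Omega(n)}}$.

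\item In Section~\ref{se:upper}, we prove that every $st$-plane graph has an embedding-preserving drawing on a grid of side $n\cdot 2^{O(3^{m/6})}$. This matches the lower bound, including the base $3^{1/6}$, and strengthens the existence theorems of~\cite{ABDFGO25,ABDFGO26}. The framework of the construction is due to Angelini et al.~\cite{ABDFGO26}. They reserve a square for each transitive edge, choose the squares in the order of the heads and then of the tails of the edges, and make each edge pass through its square. We replace the squares by rectangles whose sides are given by an explicit recurrence, we bound the recurrence by a counting argument in the style of Moon and Moser~\cite{MM65}, and we run the construction in two directions from the middle of the graph.
\end{itemize}

Doubly exponential coordinates are known to be needed for realizing order types~\cite{GPS90} and disk and segment graphs~\cite{MM13}. In those settings it is already hard to decide whether a realization exists. Here a drawing always exists, and one bend per transitive edge brings the area down to quadratic.

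\section{Preliminaries}\label{se:prelim}

All graphs are simple. An \emph{$st$-plane graph} is a directed acyclic graph with one source $s$ and one sink $t$, together with a planar embedding in which $s$ and $t$ lie on the outer face. A graph that has such an embedding is \emph{$st$-planar}. A graph without transitive edges is \emph{reduced}. We write $a<b$ if $a\ne b$ and there is a directed path from $a$ to $b$. Two distinct vertices are \emph{incomparable} if neither $a<b$ nor $b<a$.

In a dominance drawing, $a$ is \emph{left of} $b$, and $b$ is \emph{right of} $a$, if $x(a)<x(b)$ and $y(a)>y(b)$. Two vertices are incomparable if and only if one is left of the other. A drawing is \emph{on a grid of side $M$} if all vertex coordinates are integers in $[0,M]$. The \emph{spread} of a drawing is the ratio between the largest and the smallest $L_\infty$-distance between two vertices. A drawing on a grid of side $M$ has spread at most $M$. Logarithms are binary.

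The first lemma is a small refinement of~\cite[Lemma~1]{ABDFGO25}.

\begin{lemma}\label{le:strict}
Every planar straight-line dominance drawing can be turned, by an arbitrarily small perturbation, into one in which all $x$-coordinates are distinct and all $y$-coordinates are distinct.
\end{lemma}

\begin{proof}
Add $i\varepsilon$ to both coordinates of the $i$-th vertex of a topological order. Comparable vertices now differ in both coordinates. For small $\varepsilon>0$, planarity and the strict inequalities between incomparable vertices are preserved.
\end{proof}

The second lemma is the usual forcing rule for two-dimensional orders.

\begin{lemma}\label{le:force}
In a dominance drawing, let $a$ be incomparable with two comparable vertices $b$ and $b'$. Then $a$ is left of both or right of both.
\end{lemma}

\begin{proof}
Otherwise one of $b,b'$ is left of $a$, which is left of the other one. Then $b$ and $b'$ are incomparable.
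\end{proof}

We use the following result of Di Battista, Tamassia, and Tollis~\cite{DTT92}; see also~\cite[Lemmas~2 and~4]{ABDFGO26}.

\begin{lemma}[\cite{DTT92}]\label{le:dtt}
Let $H$ be a reduced $st$-plane graph. One can compute in linear time two linear orders $\px$ and $\py$ of its vertices such that $a<b$ if and only if $a\px b$ and $a\py b$. Moreover, every straight-line drawing of $H$ whose $x$-coordinates increase along $\px$ and whose $y$-coordinates increase along $\py$ is a planar dominance drawing that respects the embedding of $H$.
\end{lemma}

\section{Planar Straight-line Dominance Drawings May Be Huge}\label{se:lower}

We build a chain of gadgets. Each gadget has three transitive edges and cubes a ratio between two distances. A chain helps only if its initial ratio is bounded away from~$1$. We therefore use two chains running in opposite directions, one of which has to start with ratio at least~$2$.

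\subsection{The Graph}

To \emph{attach a gadget} to three vertices $(a,b,c)$ means to add vertices $r_1,r_2,w_1,w_2,w_3,z_1,z_2,z_3$ and, with $r_0:=b$ and $r_3:=a$, the edges
\[
(r_j,r_{j-1}),\quad (r_j,w_j),\quad (w_j,z_j),\quad (r_{j-1},z_j),\quad (z_j,c),\quad (r_j,c)\qquad (j=1,2,3).
\]
See Figure~\ref{fig:gadget}. The vertices $w_1,w_2,w_3$ are the \emph{centers} of the gadget.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.05cm,y=0.6cm,>=stealth,font=\small,
  v/.style={circle,fill,inner sep=1.3pt},label distance=-1pt]
\node[v,label=right:$c$] (c) at (0,0) {};
\node[v,label=left:{$a=r_3$}] (r3) at (-10,-10) {};
\node[v,label=left:$r_2$] (r2) at (-9.5,-4.2) {};
\node[v,label=left:$r_1$] (r1) at (-9,-2.1) {};
\node[v,label=above:{$b=r_0$}] (r0) at (-8.5,-0.9) {};
\node[v,label=above left:$w_3$] (w3) at (-5,-4.6) {};
\node[v,label=above:$z_3$] (z3) at (-4.5,-3) {};
\node[v,label=left:$w_2$] (w2) at (-6,-2.4) {};
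\node[v,label=right:$z_2$] (z2) at (-5.5,-1.75) {};
\node[v,label=above left:$w_1$] (w1) at (-7,-1.35) {};
\node[v,label=above:$z_1$] (z1) at (-6.5,-0.5) {};
\node[v,label=left:$w'$] (wp) at (-11,-1.15) {};
\foreach \j/\i in {1/0,2/1,3/2}{
  \draw[->] (r\j)--(r\i); \draw[->] (r\j)--(w\j); \draw[->] (w\j)--(z\j);
  \draw[->] (r\i)--(z\j); \draw (z\j)--(c); \draw[very thick] (r\j)--(c);}
\draw[->,dashed] (wp)--(r0);
\end{tikzpicture}
\caption{A left gadget, with its transitive edges drawn thick, and a center $w'$ of the next gadget. All edges are directed upward.}
\label{fig:gadget}
\end{figure}

Let $K\ge 2$. The \emph{ladder} $D_K$ has \emph{spine} vertices $v_0,\dots,v_{K+1}$ and, for $i=0,\dots,K-1$, a gadget attached to $(v_{i+2},v_{i+1},v_i)$, which we call \emph{gadget $i$}. Let $\overline D_K$ be a copy of $D_K$ with all edges reversed. The graph $G_K$ is obtained from $D_K$ and $\overline D_K$ by identifying $\overline v_0$ with $v_1$ and $\overline v_1$ with $v_0$.

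\begin{lemma}\label{le:graph}
The graph $G_K$ is $st$-planar and has $18K+2$ vertices, $6K$ transitive edges, and maximum degree $14$. It is a subgraph of an $st$-planar $3$-tree with $18K+3$ vertices in which the reachability between the vertices of $G_K$ is the same as in $G_K$.
\end{lemma}

\begin{proof}
The graph is acyclic, with source $v_{K+1}$ and sink $\overline v_{K+1}$. The spine vertices form the chain $v_{K+1}<\dots<v_1<v_0<\overline v_2<\dots<\overline v_{K+1}$, and one gadget is attached to any three consecutive ones. The number of vertices follows, and the maximum degree is attained at $v_0$ and $v_1$.

The edges $(r_j,c)$ are transitive. The edge $(r_1,b)$ is not, since no other out-neighbor of $r_1$ reaches $b$. The edges $(r_{j-1},z_j)$ are not, since $r_{j-1}$ does not reach $w_j$. Every other edge of a gadget has a tail of outdegree one or a head of indegree one.

Join all spine vertices that are one or two positions apart in the chain. On the spine this gives a maximal outerplanar graph whose internal faces are the consecutive triples. In the face $(a,b,c)$ stack $r_2$, then stack $r_1$ in $(r_2,b,c)$, then each $z_j$ in $(r_j,r_{j-1},c)$, and each $w_j$ in $(r_j,z_j,c)$. The result is a plane supergraph of $G_K$ with the whole spine on the outer face, so $G_K$ is $st$-planar. All added edges join comparable vertices and are directed accordingly. Adding a new source adjacent to all spine vertices gives the $3$-tree.
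\end{proof}

In the rest of this section we allow any edge $(w_j,z_j)$ to be subdivided any number of times. This changes neither the transitive edges nor the reachability between the vertices of $G_K$.

In $D_K$, a center $w_j$ can be entered only from $r_j$, and every directed path out of it runs through $z_j$ to $c$. This gives the following facts.
\begin{itemize}
\item[(I1)] In each gadget, $w_j$ is incomparable with $r_0,\dots,r_{j-1}$.
\item[(I2)] Each center of gadget $i+1$ is incomparable with the vertices $r_1,r_2,r_3,w_1,w_2,w_3$ of gadget~$i$.
\item[(I3)] Each center of gadget $0$ of $D_K$ is incomparable with each center of gadget $0$ of $\overline D_K$.
\end{itemize}

\subsection{Cubing a Ratio}

Fix a planar straight-line dominance drawing of $G_K$, with any embedding, in which no two vertices share a coordinate. Let $M$ be the largest $L_\infty$-distance between two vertices. A gadget of $D_K$ is a \emph{left gadget} if $b$ is left of all its centers, and a \emph{right gadget} if $b$ is right of all of them. Exchanging the two axes exchanges left and right, so each statement below has a mirror version.

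\begin{lemma}\label{le:sides}
Let $i\le K-2$ and suppose that, in gadget $i$, the vertex $b$ is left of some center. Then gadget $i$ is a left gadget and gadget $i+1$ is a right gadget. Moreover, for $j=1,2,3$:
\begin{itemize}
\item[(a)] every center of gadget $i+1$ is left of $w_j$;
\item[(b)] $r_{j-1}$ is left of $w_j$; and
\item[(c)] $w_j$ lies above the line through $r_j$ and $c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w'$ be any center of gadget $i+1$. Since $w'<b$, Lemma~\ref{le:force} shows that $w'$ is left of some center of gadget $i$. The vertices $r_1,r_2,r_3,w_1,w_2,w_3$ are incomparable with $w'$, and each is equal to or comparable with $a=r_3$. By Lemma~\ref{le:force}, $w'$ is left of all of them. This proves (a). Since $a$ is the middle spine vertex of gadget $i+1$, it also shows that gadget $i+1$ is a right gadget. Applying Lemma~\ref{le:force} to $w'<b$, and then to $r_{j-1}\le b$, shows that gadget $i$ is a left gadget and proves (b).

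For (c), consider the undirected path that goes from $w'$ to $b=r_0$ inside gadget $i+1$, continues with $r_1,\dots,r_{j-1},z_j$, and ends at $w_j$. Since $w'$ is left of $r_j$, this path lies in the open strip $y(r_j)<y<y(c)$. The edge $(r_j,c)$ spans the strip and does not meet the path. Hence the whole path is on one side of the line through $r_j$ and $c$. This line has positive slope and $w'$ is left of $r_j$, so the path is above the line.
\end{proof}

For $\lambda\ge 1$, a gadget is \emph{$\lambda$-tight} if
\begin{itemize}
\item it is a left gadget and $x(c)-x(w_j)<(x(c)-x(b))/\lambda$ for $j=1,2,3$, or
\item it is a right gadget and $y(c)-y(w_j)<(y(c)-y(b))/\lambda$ for $j=1,2,3$.
\end{itemize}

\begin{lemma}\label{le:cube}
Let $i\le K-2$ and suppose that gadget $i$ is $\lambda$-tight. Then gadget $i+1$ is $\lambda^3$-tight, and the $L_1$-distance between the vertices $w_1$ and $c$ of gadget $i$ is less than $2M/\lambda$.
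\end{lemma}

\begin{proof}
By symmetry, assume that gadget $i$ is a left gadget. Write $d(v)=x(c)-x(v)$ and $h(v)=y(c)-y(v)$. For $j=1,2,3$ we have $d(w_j)<d(b)/\lambda<d(r_j)/\lambda$. Lemma~\ref{le:sides}(c) therefore gives
\[
h(w_j)<h(r_j)\,\frac{d(w_j)}{d(r_j)}<\frac{h(r_j)}{\lambda}.
\]
By Lemma~\ref{le:sides}(b), we have $h(r_{j-1})<h(w_j)$. Hence
\[
h(w_1)<\frac{h(r_1)}{\lambda}<\frac{h(w_2)}{\lambda}<\frac{h(r_2)}{\lambda^2}<\frac{h(w_3)}{\lambda^2}<\frac{h(a)}{\lambda^3}.
\]
In particular, $d(w_1)+h(w_1)<2M/\lambda$. By Lemma~\ref{le:sides}(a), every center $w'$ of gadget $i+1$ has $h(w')<h(w_1)$, and so
\[
y(b)-y(w')=h(w')-h(b)<\frac{h(a)}{\lambda^3}-h(b)\le\frac{h(a)-h(b)}{\lambda^3}=\frac{y(b)-y(a)}{\lambda^3}.
\]
Gadget $i+1$ is a right gadget attached to $(v_{i+3},a,b)$, so it is $\lambda^3$-tight.
\end{proof}

\begin{lemma}\label{le:seed}
In gadget $K-2$ of at least one of the two ladders, the $L_1$-distance between $w_1$ and $c$ is less than $2M/2^{3^{K-2}}$.
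\end{lemma}

\begin{proof}
By Lemma~\ref{le:sides} and symmetry, assume that gadget $0$ of $D_K$ is a left gadget. Let $w$ be any center of this gadget and let $\overline w$ be any center of gadget $0$ of $\overline D_K$. The vertex $v_1$ is left of $w$ and $v_1<\overline w$. So $\overline w$ is left of $w$, by (I3) and Lemma~\ref{le:force}. Since $w<v_0$, and $\overline w$ is incomparable with $v_0=\overline v_1$, the vertex $\overline w$ is also left of $v_0$. In particular,
\[
x(v_1)<x(\overline w)<x(w)<x(v_0).
\]

Let $\xi=(x(v_0)+x(v_1))/2$. If $x(w)>\xi$ for all three choices of $w$, then gadget $0$ of $D_K$ is $2$-tight. Otherwise $x(\overline w)<\xi$ for all three choices of $\overline w$. In this case, rotate the drawing by $180^\circ$ and reverse all edges. We get a dominance drawing of a graph of the same form, in which $\overline D_K$ plays the role of $D_K$ and its gadget $0$ is a $2$-tight left gadget.

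In both cases Lemma~\ref{le:cube} shows that gadget $K-2$ of the ladder in question is $2^{3^{K-2}}$-tight, and then gives the bound on the distance.
\end{proof}

\begin{theorem}\label{th:lower}
For all $m\ge 12$ and $n\ge 4m$, there is an $st$-planar graph with $n$ vertices, at most $m$ transitive edges, and maximum degree $14$, all of whose planar straight-line dominance drawings have spread at least
\[
\frac{n}{16}\cdot 2^{3^{\lfloor m/6\rfloor-2}}.
\]
\end{theorem}

\begin{proof}
Let $K=\lfloor m/6\rfloor$. Add $n-18K-2$ vertices to $G_K$ by subdividing, as evenly as possible, the edges between $w_1$ and $z_1$ in gadget $K-2$ of the two ladders. In each of these two gadgets, the directed path between $w_1$ and $c$ now has at least $(n-18K)/2\ge n/8$ edges.

By Lemma~\ref{le:strict} and the continuity of the spread, it suffices to consider drawings in which no two vertices share a coordinate. Let $\mu$ be the smallest $L_\infty$-distance between two vertices. Along a directed path, $L_1$-distances add up. Lemma~\ref{le:seed} thus gives $\mu n/8<2M/2^{3^{K-2}}$, which is the required bound on $M/\mu$.
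\end{proof}

Without subdivisions, the same argument shows that every drawing of $G_K$ has spread at least $2^{3^{K-2}}$. A drawing of the $3$-tree of Lemma~\ref{le:graph} contains a dominance drawing of $G_K$, so we get the following.

\begin{corollary}\label{co:3trees}
There are $n$-vertex $st$-planar $3$-trees all of whose planar straight-line dominance drawings have spread $2^{\Omega(3^{n/18})}$.
\end{corollary}

\section{Drawings of Optimal Size}\label{se:upper}

We now prove that the bound of Theorem~\ref{th:lower} can be attained.

\begin{theorem}\label{th:upper}
Every $st$-plane graph with $n$ vertices and $m$ transitive edges has an embedding-preserving planar straight-line dominance drawing on a grid of side $n\cdot 2^{O(3^{m/6})}$. The drawing can be computed in polynomial time if each coordinate is written as $i+n\sum_{l} 2^{\kappa_l}$, where $0\le i<n$, the sum has at most $m$ terms, and the exponents $\kappa_l$ are written in binary.
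\end{theorem}

Let $G$ be the graph and let $T$ be the set of its transitive edges. Subdivide each edge of $T$ once to get a reduced $st$-plane graph $H$. We identify each $e\in T$ with its subdivision vertex, and denote its tail and head in $G$ by $u_e$ and $v_e$. Thus $e<f$ means $v_e\le u_f$. Let $\px$ and $\py$ be the orders of Lemma~\ref{le:dtt} for $H$. We say that $a$ is left of $b$ if $a\px b$ and $b\py a$.

\subsection{Widths and Heights}

The reduction in this subsection is that of~\cite{ABDFGO26}, with rectangles in place of squares and with explicit margins. For $e\in T$, we define four subsets of $T$, named after the compass directions:
\begin{align*}
W(e)&=\{f: u_e\px f\px e\}, & E(e)&=\{f: e\px f\px v_e\},\\
S(e)&=\{f: u_e\py f\py e\}, & N(e)&=\{f: e\py f\py v_e\}.
\end{align*}

\begin{lemma}\label{le:compass}
For $e,f\in T$:
\begin{itemize}
\item $f\in W(e)$ if and only if $f$ is left of $e$ and $u_e\le u_f$;
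\item $f\in S(e)$ if and only if $f$ is right of $e$ and $u_e\le u_f$;
\item $f\in N(e)$ if and only if $f$ is left of $e$ and $v_f\le v_e$;
\item $f\in E(e)$ if and only if $f$ is right of $e$ and $v_f\le v_e$.
\end{itemize}
Consequently, $f\in E(e)$ implies $E(f)\subseteq E(e)$, and $f\in N(e)$ implies $N(f)\subseteq N(e)$.
\end{lemma}

\begin{proof}
Let $f\in W(e)$. If $f\py e$, then $f<e$, hence $f<u_e$, which contradicts $u_e\px f$. So $f$ is left of $e$. Now $u_e\py e\py f$ and $u_e\px f$ give $u_e<f$, that is, $u_e\le u_f$. The converse is immediate, and the other three statements are symmetric.
\end{proof}

We are going to give each $e\in T$ a \emph{width} $p(e)\ge 0$ and a \emph{height} $q(e)\ge 0$. For $A\subseteq T$, we write $p(A)$ and $q(A)$ for the sums over $A$. Let $\slack(e)$ be the smaller of the two numbers
\begin{align}
&\bigl(p(e)+p(E(e))\bigr)\bigl(q(e)+q(S(e))\bigr)-p(W(e))\,q(N(e)),\label{eq:L}\\
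&\bigl(p(e)+p(W(e))\bigr)\bigl(q(e)+q(N(e))\bigr)-p(E(e))\,q(S(e)).\label{eq:R}
\end{align}
Suppose that $p(T),q(T)\le 1$ and that each of the sums above is increased by at most $\eta\le 1$. Then the first products do not decrease and the second ones grow by at most $2\eta+\eta^2$. Hence
\begin{equation}\label{eq:perturb}
\slack(e)\text{ decreases by at most }3\eta.
\end{equation}

\begin{lemma}\label{le:reduction}
Suppose that $p(T),q(T)\le 1$, that all widths and heights are powers of two, and that $p(e),q(e),\slack(e)\ge 2^{-D}$ for every $e\in T$, where $D\ge0$ is an integer. Then $G$ has an embedding-preserving planar straight-line dominance drawing on a grid of side $n(2^{D+2}+1)$.
\end{lemma}

\begin{proof}
Let $\eta=2^{-D-2}$ and give every vertex of $G$ width and height $\eta/n$. For each vertex $a$ of $H$, let $x(a)=\sum_{b\px a}p(b)$ and $y(a)=\sum_{b\py a}q(b)$. Place each vertex $v$ of $G$ at $(x(v),y(v))$. For $e\in T$, consider the open rectangle $Q(e)$ with bottom-left corner $(x(e),y(e))$, width $p(e)$, and height $q(e)$. It lies in the bounding box of $u_e$ and $v_e$. Let $a_W,a_E,a_S,a_N$ be its distances from the left, right, bottom, and top sides of this box. They exceed $p(W(e))$, $p(E(e))$, $q(S(e))$, $q(N(e))$, respectively, by at most $\eta$.

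The top-left corner of $Q(e)$ is above the line through $u_e$ and $v_e$ if and only if
\[
(a_S+q(e))(a_W+p(e)+a_E)>a_W(a_S+q(e)+a_N),
\]
that is, if and only if $(p(e)+a_E)(q(e)+a_S)>a_Wa_N$. Likewise, the bottom-right corner is below the line if and only if $(p(e)+a_W)(q(e)+a_N)>a_Ea_S$. Both inequalities hold by~\eqref{eq:perturb}, as $3\eta<2^{-D}$. Hence the segment from $u_e$ to $v_e$ meets $Q(e)$, and we place $e$ at a common point.

The coordinates of the vertices of $H$ now increase along $\px$ and $\py$. By Lemma~\ref{le:dtt}, we have a planar dominance drawing of $H$ that respects the embedding. Every subdivided edge is straight, so we also have the required drawing of $G$. Scaling by $n/\eta$ makes all widths and heights integral, and hence also the coordinates of the vertices of $G$.
\end{proof}

\subsection{Working Towards the Source}

The next lemma assigns widths and heights to any subset of $T$, going from the last head to the first one.

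\begin{lemma}\label{le:oneway}
Let $F\subseteq T$ and let $\rho\ge 1$ be an integer. There are an integer $D\ge 0$ and powers of two $p(e),q(e)$, for $e\in F$, such that $p(F),q(F)\le 2^{-\rho}$ and the following hold.
\begin{itemize}
\item[(a)] Extend $p$ and $q$ to $T$ in any way such that $p(T\setminus F),q(T\setminus F)\le 1/2$ and such that every edge of $T\setminus F$ with nonzero width or height has its head after all the heads of $F$ in $\px$. Then $p(e),q(e),\slack(e)\ge 2^{-D}$ for every $e\in F$.
\item[(b)] Let $k$ be either $0$ or the number of edges of $F$ that enter the $\px$-last head of $F$. Then $D=O\bigl(\rho\,(k+1)^3\,3^{(|F|-k)/3}\bigr)$.
\item[(c)] If the edges of $F$ are pairwise incomparable, then $D=O(\rho\,|F|^4)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $F$ is empty we take $D=0$, so assume that it is not.

\step{Fans} A \emph{fan} is a maximal subset of $F$ whose edges have the same head. Its edges are pairwise incomparable, so they are ordered from left to right. An edge $e\in F$ is \emph{left-exposed} if all the edges of its fan that are left of $e$ belong to $W(e)$. It is \emph{right-exposed} if all those that are right of $e$ belong to $S(e)$. It is \emph{exposed} if it is left-exposed or right-exposed, and \emph{covered} otherwise. The leftmost edge of a fan is left-exposed and the rightmost one is right-exposed.

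Number the edges of $F$ as $1,\dots,|F|$, fan by fan, in decreasing $\px$-order of the heads. Within a fan, list first the exposed edges, and then the covered ones in increasing $\px$-order of their tails. Let $j(e)$ be the largest number in the fan of $e$. Let $\iota(e)$ be the smallest number in this fan if $e$ is exposed, and the number of $e$ itself if $e$ is covered. Define
\[
\omega(e)=2^{-\rho}\,16^{-j(e)\iota(e)},\qquad \sigma(e)=1+2\log\frac1{\omega(e)}\le 1+2\rho+8j(e)^2 .
\]
At most $j$ edges $e$ have $j(e)=j$, so $\omega(F)\le 2^{-\rho}\sum_j j16^{-j}\le 2^{-\rho}$. The function $\omega$ is constant on the exposed edges of a fan, and otherwise strictly decreases along the numbering. We claim that, with $j=j(e)$,
\begin{equation}\label{eq:light}
\sum_{a\in F:\ \omega(a)<\omega(e)}\omega(a)\le\frac{\omega(e)}{8j}.
\end{equation}
Indeed, the summands from the fan of $e$ belong to covered edges with distinct values of $\iota$, and total at most $\frac{16}{15}16^{-j}\omega(e)$. An edge $a$ of a later fan, with $j(a)=j'>j$, has $j'\iota(a)\ge j'(j+1)\ge j\iota(e)+j+j'$. Such edges total at most $16^{-j}\omega(e)\sum_{j'\ge2}j'16^{-j'}$. The sum is therefore at most $2\cdot16^{-j}\omega(e)\le \omega(e)/(8j)$.

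\step{Construction} For $e\in F$, let
\begin{align*}
L(e)&=\{g\in F:\ g\text{ is right-exposed},\ g\in W(e),\ e\in E(g)\},\\
R(e)&=\{h\in F:\ h\text{ is left-exposed},\ h\in S(e),\ e\in N(h)\}.
\end{align*}
Let $g\in L(e)$. By Lemma~\ref{le:compass}, $u_e\le u_g$ and $v_e\le v_g$. If $v_e=v_g$, then $e\in S(g)$ because $g$ is right-exposed. This gives $u_g\le u_e$, so $e$ and $g$ are parallel edges, which is impossible. The same applies to $R(e)$. Hence
\begin{equation}\label{eq:stagger}
u_e\le u_g\quad\text{and}\quad v_e<v_g\qquad\text{for all }g\in L(e)\cup R(e).
\end{equation}
We can thus define, in the order of the numbering, the integers
\begin{align*}
\Phi_x(e)&=\sum_{g\in L(e)}\delta_x(g), & \delta_x(e)&=\sigma(e)+\max\{0,\Phi_y(e)-\Phi_x(e)\},\\
\Phi_y(e)&=\sum_{h\in R(e)}\delta_y(h), & \delta_y(e)&=\sigma(e)+\max\{0,\Phi_x(e)-\Phi_y(e)\}.
\end{align*}
Each right-exposed edge $g$ shrinks the widths in $E(g)$ by the factor $2^{\delta_x(g)}$, and each left-exposed edge $h$ shrinks the heights in $N(h)$ by the factor $2^{\delta_y(h)}$. Formally, for $a\in T$ let
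\[
X(a)=\sum_{\substack{g\in F\text{ right-exposed}\\ a\in E(g)}}\delta_x(g),\qquad
Y(a)=\sum_{\substack{h\in F\text{ left-exposed}\\ a\in N(h)}}\delta_y(h),
\]
and for $e\in F$ set
\[
p(e)=\omega(e)\,2^{-X(e)},\qquad q(e)=\omega(e)\,2^{-Y(e)}.
\]
Finally, let $D=1+2\max_{e\in F}\max\{\log(1/p(e)),\log(1/q(e))\}$.

\step{Correctness} Consider an extension as in (a). By Lemma~\ref{le:compass}, an edge of $T\setminus F$ with nonzero width or height lies in no set $E(g)$ or $N(g)$ with $g\in F$. So $X$ and $Y$ vanish on it, and
\begin{equation}\label{eq:total}
\sum_{a\in T}p(a)2^{X(a)}\le 1,\qquad \sum_{a\in T}q(a)2^{Y(a)}\le 1 .
\end{equation}

Let $e\in F$. We prove that the second product in~\eqref{eq:L} is at most half of the first one. The proof for~\eqref{eq:R} is obtained by exchanging $x$ and $y$. It follows that $\slack(e)\ge p(e)q(e)/2\ge 2^{-D}$, which proves (a).

We first note that
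\begin{equation}\label{eq:west}
X(a)\ge X(e)-\Phi_x(e)\qquad\text{for all }a\in W(e).
\end{equation}
Indeed, if $g$ contributes to $X(e)$ and $g\notin L(e)$, then $g\px u_e\px a\px e\px v_g$, so $g$ also contributes to $X(a)$. Further, by the last statement of Lemma~\ref{le:compass}, every $a\in N(e)$ has $Y(a)\ge Y(e)$, and even $Y(a)\ge Y(e)+\delta_y(e)$ if $e$ is left-exposed.

In the {\bf first case}, $e$ is left-exposed. By~\eqref{eq:total} and the two observations above,
\[
p(W(e))\,q(N(e))\le 2^{-X(e)+\Phi_x(e)}\,2^{-Y(e)-\delta_y(e)}\le\tfrac12\,\omega(e)^2\,2^{-X(e)-Y(e)+\Phi_y(e)}.
\]
As $p(e)=\omega(e)2^{-X(e)}$, it remains to show that $q(e)+q(S(e))\ge\omega(e)2^{-Y(e)+\Phi_y(e)}$. This is clear if $R(e)$ is empty. Otherwise, let $h$ be the $\py$-first edge of $R(e)$. Every edge that contributes to $Y(h)$ also contributes to $Y(e)$, and it precedes $h$ in $\py$, so it is not in $R(e)$. Hence $Y(h)\le Y(e)-\Phi_y(e)$. Moreover, $h\in S(e)$, and $\omega(h)>\omega(e)$ by~\eqref{eq:stagger}. So the term $q(h)$ alone is large enough.

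In the {\bf second case}, $e$ is not left-exposed. Let $j=j(e)$ and let $\omega_0$ be the value of $\omega$ on the exposed edges of the fan of $e$. Some edge $f$ of this fan is left of $e$ and not in $W(e)$. Then $f\px u_e$, and so $W(e)\subseteq E(f)$. Hence every $a\in W(e)$ has $v_a\le v_e$. In particular, $W(e)$ contains no edge of $T\setminus F$ of nonzero width, and $L(e)$ is empty by~\eqref{eq:stagger}.

We claim that $\omega(a)<\omega(e)$ for every $a\in W(e)\cap F$. This is clear if $v_a<v_e$. If $v_a=v_e$, then $u_e<u_a$. The edge $f$ is left of $a$ and not in $W(a)$, and the edge $e$ is right of $a$ and not in $S(a)$. So $a$ is covered and comes after $e$ in the numbering, which proves the claim. From~\eqref{eq:light} and~\eqref{eq:west} we get
\[
p(W(e))\le \frac{\omega(e)}{8j}\,2^{-X(e)} .
\]
Every $a\in N(e)\cap F$ has $v_a\le v_e$, hence $\omega(a)\le\omega_0$, with equality for at most $j$ edges. Using~\eqref{eq:light} for the other ones, we get $q(N(e))\le 2j\,\omega_0\,2^{-Y(e)}$. Therefore
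\[
p(W(e))\,q(N(e))\le\tfrac14\,\omega_0\,2^{-X(e)}\,q(e).
\]

It remains to show that $p(e)+p(E(e))\ge\omega_0 2^{-X(e)}$. This is clear if $e$ is right-exposed. Otherwise, let $f'$ be the leftmost right-exposed edge of the fan among those right of $e$. Then $f'\in E(e)$ and $\omega(f')=\omega_0$. Let $g$ contribute to $X(f')$, so that $g\ne e$, $g\px f'$, and $v_e\le v_g$. If $e\px g$, then $g\in E(e)$ and so $v_g=v_e$, which contradicts the choice of $f'$. Hence $g\px e\px v_g$, and $g$ contributes to $X(e)$. Thus $X(f')\le X(e)$, and the term $p(f')$ alone is large enough.

\step{Cancellation} We now bound $\delta_x$ and $\delta_y$. The main point is the following claim, which also holds with $L$ and $R$ exchanged.

\smallskip\noindent{\em Claim. If $g\in L(e)$ and $h\in R(g)$, then either $e<h$, or $h\in R(e)$ and $u_g=u_e$.}

\smallskip
By~\eqref{eq:stagger}, $u_e\le u_g\le u_h$ and $v_e<v_g<v_h$. Suppose that $e<h$ fails. Since $v_e<v_h$, the edges $e$ and $h$ are then incomparable. If $h$ is left of $e$, then $g\px h\px e\px v_g$. So $h\in E(g)$ and $v_h\le v_g$, a contradiction. Hence $h$ is right of $e$, and Lemma~\ref{le:compass} gives $h\in R(e)$. Finally, $u_g\py h\py e\py g$, so $e\in S(g)$ and $u_g\le u_e$. This proves the claim.

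For $g\in L(e)$, let $\phi(g)$ be the sum of $\delta_y(h)$ over all $h\in R(g)$ with $e<h$. If $u_g\neq u_e$, then the claim gives $\Phi_y(g)=\phi(g)$, and so $\delta_x(g)\le\sigma(g)+\phi(g)$.

Let $g_1\px\dots\px g_z$ be the edges of $L(e)$ with tail $u_e$, and let $P_i=\delta_x(g_1)+\dots+\delta_x(g_i)$, with $P_0=0$. For $i'<i$ we have $u_e\px g_{i'}\px g_i\px e\px v_{g_{i'}}$, hence $g_{i'}\in L(g_i)$. So $\Phi_x(g_i)\ge P_{i-1}$. Also, the claim gives $\Phi_y(g_i)\le\Phi_y(e)+\phi(g_i)$. By the definition of $\delta_x(g_i)$,
\[
P_i\le\sigma(g_i)+\max\{P_{i-1},\ \Phi_y(e)+\phi(g_i)\}.
\]
By induction, $P_z\le\Phi_y(e)+\sum_i(\sigma(g_i)+\phi(g_i))$. Adding the other edges of $L(e)$, we see that the term $\Phi_y(e)$ cancels in $\Phi_x(e)-\Phi_y(e)$, and we obtain
\begin{equation}\label{eq:rec}
\delta_y(e)\le\sigma(e)+\sum_{g\in L(e)}\Bigl(\sigma(g)+\sum_{h\in R(g),\ e<h}\delta_y(h)\Bigr).
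\end{equation}
The same holds for $\delta_x$, with $L$ and $R$ exchanged.

\step{Counting} A \emph{left zigzag} is a sequence $(e_0,\dots,e_l)$ of edges of $F$, with $l\ge0$, such that
\begin{itemize}
\item $e_{i+1}\in U_i$, where $U_i=L(e_i)$ for even $i$ and $U_i=R(e_i)$ for odd $i$; and
\item $e_i<e_{i+2}$ for even $i$.
\end{itemize}
\emph{Right zigzags} are defined with $L$ and $R$ exchanged. Unfolding~\eqref{eq:rec} shows that $\delta_y(e)$ is at most the sum of $\sigma(e_l)$ over all left zigzags with $e_0=e$, and similarly for $\delta_x(e)$ and right zigzags. Let $Z$ be the sum of $\sigma(e_l)$ over all zigzags. Then $X(e)$, $Y(e)$, and $\sigma(e)$ are all at most $Z$, so $D=O(Z)$.

If the edges of $F$ are pairwise incomparable, then every zigzag has at most two edges. So $Z=O(|F|^2(\rho+|F|^2))$, which proves (c).

For (b), we show that zigzags have no shortcuts, that is, $e_{i'}\notin U_i$ whenever $i'\ge i+2$. Consider a left zigzag, and recall that the edges of $U_i$ are incomparable with $e_i$.
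\begin{itemize}
\item If $i'=i+2$ and $i$ is even, then $e_i<e_{i'}$ by definition.
\item If $i'=i+2$ and $i$ is odd, then the claim, with $L$ and $R$ exchanged, gives $e_i<e_{i'}$ or $e_{i'}\in L(e_i)$. In both cases $e_{i'}\notin R(e_i)$.
\item If $i'\ge i+3$, let $i^*$ be the even one of $i$ and $i+1$. By~\eqref{eq:stagger}, we have $v_{e_i}\le v_{e_{i^*}}\le u_{e_{i^*+2}}\le u_{e_{i'}}$, so $e_i<e_{i'}$.
\end{itemize}

Let $\zeta(\mu)$ be the largest number of ways to extend a given left zigzag by zero or more edges taken from a given set of $\mu$ edges. If exactly $d$ of these edges can be appended next, then none of them can be used later. Hence there are at most $1+d\,\zeta(\mu-d)$ extensions. It follows by induction that
\[
\zeta(\mu)\le 3^{1+\mu/3}-1 .
\]
Indeed, the case $d=0$ is trivial, for $d=1$ we use $3(3^{1/3}-1)\ge1$, and for $d\ge2$ we use $d\le 3^{d/3}$. Right zigzags are symmetric.

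Now fix $f\in F$, let $j=j(f)$, and consider the zigzags with $l\ge1$ that end at $f$. By~\eqref{eq:stagger}, $e_0$ has a number $i>j$, and the numbers of $e_1,\dots,e_{l-1}$ lie strictly between $j$ and $i$. So the number of zigzags that end at $f$ is at most
\[
2+2\sum_{i=j+1}^{|F|}\zeta(i-j-1)=O\bigl(3^{(|F|-j)/3}\bigr).
\]
Every $f\in F$ has $j(f)\ge k$, and at most $j$ edges have $j(f)=j$. Therefore
\[
Z=O\Bigl(\sum_{j\ge k}j\,(\rho+j^2)\,3^{(|F|-j)/3}\Bigr)=O\bigl(\rho\,(k+1)^3\,3^{(|F|-k)/3}\bigr),
\]
which proves (b).
\end{proof}

Reversing all edges and both orders exchanges heads with tails, $W$ with $E$, and $S$ with $N$. It thus exchanges~\eqref{eq:L} with~\eqref{eq:R} and leaves the slack unchanged. The proof above uses only that the reachability in $H$ is the intersection of $\px$ and $\py$. So Lemma~\ref{le:oneway} also holds with ``tail'', ``before'', and ``first'' in place of ``head'', ``after'', and ``last''.

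\subsection{Starting from the Middle}

Applying Lemma~\ref{le:oneway} with $F=T$ gives the exponent $3^{m/3}$. To get $3^{m/6}$, we cut the graph in the middle and work outwards in both directions.

\begin{proof}[Proof of Theorem~\ref{th:upper}]
For a vertex $v$ of $G$, let $\alpha(v)$ be the number of edges $e\in T$ with $v_e\px v$, let $\beta(v)$ be the number of those with $v\px u_e$, and let $\gamma(v)=m-\alpha(v)-\beta(v)$. Since $\alpha(s)=\beta(t)=0$, there are two vertices $v\px v'$, consecutive among the vertices of $G$, with $\alpha(v)\le\beta(v)$ and $\alpha(v')\ge\beta(v')$. Hence
\[
\alpha(v)\le\frac{m-\gamma(v)}2,\qquad \beta(v')\le\frac{m-\gamma(v')}2 .
\]
Partition $T$ into the sets
\[
T^-=\{e: v_e\preceq_x v\},\qquad T^+=\{e: v'\preceq_x u_e\},\qquad C=\{e: u_e\preceq_x v,\ v'\preceq_x v_e\}.
\]
The edges of $C$ are pairwise incomparable, and $|C|\le\min\{\gamma(v),\gamma(v')\}$.

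\step{Construction} Apply Lemma~\ref{le:oneway} to $C$ with $\rho=2$, and call $D_0$ the resulting value of $D$. By (c), we have $D_0=O(|C|^4)$. Then, with $\rho=D_0+4$, apply Lemma~\ref{le:oneway} to $T^-$ and its reversed version to $T^+$, and call $D^-$ and $D^+$ the resulting values. Every edge of $T$ now has a width and a height, and $p(T),q(T)\le\frac14+\frac1{16}+\frac1{16}\le\frac12$.

\step{Correctness} The heads of $C\cup T^+$ come after all the heads of $T^-$ in $\px$. By (a), every edge of $T^-$ has slack at least $2^{-D^-}$. The tails of $C\cup T^-$ come before all the tails of $T^+$, so every edge of $T^+$ has slack at least $2^{-D^+}$.

If all widths and heights outside $C$ were zero, every edge of $C$ would have slack at least $2^{-D_0}$. The widths outside $C$ add up to at most $2^{-D_0-3}$, and so do the heights. By~\eqref{eq:perturb}, every edge of $C$ has slack at least $2^{-D_0-1}$. Thus Lemma~\ref{le:reduction} applies with $D=\max\{D_0+1,D^-,D^+\}$.

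\step{Size} Let $k$ be the number of transitive edges with head $v$. Then $k\le\gamma(v)$ and $|T^-|=\alpha(v)+k$. Also, $\rho=O((\gamma(v)+1)^4)$. By (b),
\[
D^-=O\bigl((\gamma(v)+1)^7\,3^{\alpha(v)/3}\bigr)=O\bigl((\gamma(v)+1)^7\,3^{-\gamma(v)/6}\cdot 3^{m/6}\bigr)=O(3^{m/6}).
\]
The same argument at $v'$ gives $D^+=O(3^{m/6})$. Since $D_0=O(m^4)$, we get $D=O(3^{m/6})$, and hence the bound on the grid.

The exponents of all widths and heights are integers with $O(m)$ bits, and they are computed by $O(m^2)$ arithmetic operations. After the scaling in Lemma~\ref{le:reduction}, the $x$-coordinate of a vertex $w$ is the number of vertices of $G$ before $w$ in $\px$, plus $n\sum_{e\in T,\,e\px w}2^{D+2}p(e)$. The $y$-coordinate is analogous. These are expressions of the stated form.
\end{proof}

An $st$-planar graph with $n\ge3$ vertices has at most $3n-6$ edges, and its non-transitive edges form a connected spanning subgraph. So $m\le 2n-5$. Theorems~\ref{th:lower} and~\ref{th:upper} now give the following.

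\begin{corollary}\label{co:main}
Let $A(n,m)$ be the smallest integer such that every $st$-planar graph with $n$ vertices and at most $m$ transitive edges has a planar straight-line dominance drawing on a grid of side $A(n,m)$. Then
\[
A(n,m)=n\cdot 2^{\Theta(3^{m/6})}\quad\text{for }24\le m\le n/4,\qquad A(n,m)=2^{2^{\Theta(n)}}\quad\text{for }m>n/4 .
\]
The same bounds hold for embedding-preserving drawings of $st$-plane graphs.
\end{corollary}

\section{Conclusions and Open Problems}

We have determined the worst-case size of planar straight-line dominance drawings. The area is $2^{2^{\Theta(n)}}$. In terms of the number $m$ of transitive edges, the coordinates need $\log n+\Theta(3^{m/6})$ bits, for $m$ up to $n/4$.

In terms of $n$ alone, we have not determined the base of the inner exponential. Our results place the number of bits between $\Omega(3^{n/18})$ and $O(3^{n/3})$. What is the right base, and does it depend on whether the embedding is prescribed?

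Corollary~\ref{co:3trees} shows that $st$-planar $3$-trees already need doubly exponential area, but it does not apply to the special classes of $3$-trees studied in~\cite{ABDFGO25}. Which natural classes of $st$-planar graphs have drawings of polynomial or singly exponential area?

Finally, does every triconnected $st$-plane graph have a dominance drawing in which all faces are convex?

\end{document}
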